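\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathpazo}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\noindent{\Large\bfseries A shortcut to short pants}

\vspace{0.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
Parlier recently showed that closed hyperbolic surfaces of genus $g$ have pants decompositions of total length $O((g\log g)^{3/2})$. This note gives a short elementary proof, based on the pigeonhole principle, which also lowers the bound to $O(g^{3/2}\sqrt{\log g})$.

\section{Introduction}

How much length is needed to cut a closed hyperbolic surface of genus $g$ into pairs of pants? By a theorem of Bers \cite{Bers}, the answer is bounded in terms of $g$ alone. Work of Buser and Sepp\"al\"a \cite{BuserSeppala,BuserBook} shows that each of the $3g-3$ curves can be given length $O(g)$ (see also \cite{ParlierShorter}), so their total length is $O(g^2)$. In the other direction, Guth, Parlier and Young \cite{GPY} proved that random surfaces of large genus require total length at least $g^{7/6-\varepsilon}$. Spheres with $n$ cusps are much cheaper to decompose: Balacheff, Parlier and Sabourau \cite{BPS} showed that $O(n\log n)$ is enough.

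The quadratic exponent was recently lowered by Parlier \cite{ParlierFull}, who obtained the bound $80000\,g^{3/2}(\log g)^{3/2}$. We give a simpler proof of his theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
On any closed orientable hyperbolic surface of genus $g\geq 2$ there is a pants decomposition whose lengths add up to at most
\[
20000\,g^{3/2}\sqrt{\log g}.
\]
\end{theorem}

As $20000<80000\log 2$, this implies the bound of \cite{ParlierFull} in every genus. Every pants decomposition contains a cut system, so we also recover the bound $O(g^{3/2}\sqrt{\log g})$ for cut systems proved there, although with a larger constant.

The overall plan is Parlier's. One models the surface by a graph of length $O(g)$, views edges as chords on the boundary of a thin neighborhood, and removes the chords in batches of roughly $\sqrt g$, up to logarithms. In \cite{ParlierFull}, a coloring theorem for circle graphs \cite{Cerny} provides a batch of chords that pairwise cross or pairwise do not cross. Each case has its own construction, and further chords are spent on keeping the boundary connected. This cuts the surface into planar pieces, which are decomposed in a second stage.

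Our observation is that the crossing pattern does not matter. We divide the boundary into $k$ portions of equal length, label a chord from the $i$th portion to the $j$th by $i+j$, and take the most frequent label as our batch. These chords form with the boundary a kind of ladder, which is cheap to decompose because it can be severed at any level by four snips. The boundary need not be connected, the graph only gets shorter along the way, and a single induction produces the pants decomposition directly. Apart from basic surface topology, the only result we quote is the collar theorem.

Several ingredients are borrowed. Adding one pair of pants at a time along an arc is the classical method for Bers' theorem \cite{BuserBook}. Repeated bisection, at the cost of a logarithm, is used for planar surfaces in \cite{PoonThite,Eppstein,BPS,ParlierFull}. Sorting edges by the sum of their endpoints is a familiar device for linear layouts of graphs, where edges with a common midpoint are nested (see for instance \cite{DujmovicWood}).

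\medskip
\noindent{\bf Statement on the use of AI.} This note, including its proofs, was produced by an AI system.

\section{Preliminaries}

\subsection{Definitions and notation}

We fix a closed orientable hyperbolic surface $X$ of genus $g\geq2$. For a closed curve $\alpha$, we write $\ell(\alpha)$ for the length of the geodesic homotopic to it, with $\ell(\alpha)=0$ if $\alpha$ is contractible.

\emph{Graphs} are finite, piecewise smoothly embedded in $X$, and possibly disconnected. Vertices of valence two are added or forgotten freely. A graph $G$ has a total length $|G|$ and a closed regular neighborhood $N(G)$. Its \emph{faces} are the components of $X\setminus G$, and its \emph{rank} is the number of edges outside a spanning forest. A \emph{snip} deletes a tiny open arc from the interior of an edge.

A \emph{splitting} of a compact subsurface $S\subset X$ is a finite family of disjoint simple closed curves in $S$, including all curves of $\partial S$, which cuts $S$ into spheres with at most three holes. Contractible and parallel curves are allowed. We set
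\[
p(S)=\inf\Big\{\sum_{\alpha\in\mathcal P}\ell(\alpha)\ :\ \mathcal P\text{ is a splitting of }S\Big\},
\qquad p(G)=p(N(G)).
\]
This quantity is invariant under isotopy, additive over connected components, and zero for forests. If $S$ and $S'$ meet only along common boundary curves, we can take the union of their splittings, so
\begin{equation}\label{eq:glue}
p(S\cup S')\leq p(S)+p(S').
\end{equation}

\subsection{Two lemmas}

The first lemma, a variant of the usual net argument, contains all the hyperbolic geometry we need. Set $r=\arcsinh(1)$. By the collar theorem \cite[Theorems 4.1.1 and 4.1.6]{BuserBook}, the points of $X$ of injectivity radius at most $r$ lie in a finite union of disjoint embedded annuli, the collars. We call all other points \emph{thick}.

\begin{lemma}\label{lem:graph}
There is a graph $\Gamma\subset X$ with $|\Gamma|<128g$, whose faces are disks or annuli, and whose components have rank at most $2g$.
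\end{lemma}

\begin{proof}
Take a maximal set of thick points at mutual distance at least $r$. The open disks of radius $r/2$ around them are embedded and disjoint, and $X$ has area $4\pi(g-1)$, so there are at most $2(g-1)/(\cosh(r/2)-1)<20.3\,g$ points. Around each, draw the circle of radius $r$, which has length $2\pi$. These circles form a graph of length less than $128g$. The open disks they bound cover the thick points, so each face lies in one of these disks or in a collar. In particular, the fundamental group of each face has cyclic (possibly trivial) image in $\pi_1(X)$. Let $\Gamma$ be a minimal subgraph with this last property.

If a simple closed curve in a face $F$ bounds a disk $D\subset X$, then erasing $\Gamma\cap D$ does not change the image of $\pi_1(F)$, so $D\subset F$ by minimality. Hence no component of $\Gamma$ is a tree, and every face is $\pi_1$-injective, thus a disk or an annulus. A disk face must be the only face, since otherwise we could erase an edge between it and another face. Therefore $\chi(\Gamma)\geq\chi(X)-1=1-2g$. All components of $\Gamma$ have $\chi\leq0$, so each has $\chi\geq1-2g$, that is, rank at most $2g$.
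\end{proof}

The second lemma says that a snip costs at most twice the length of the component in which it is made.

\begin{lemma}\label{lem:snip}
If $G'$ is obtained from a graph $G$ by one snip in a component $K$, then
\[
p(G)\leq p(G')+2|K|.
\]
\end{lemma}

\begin{proof}
By additivity we may assume $G=K$. The surface $N(G)$ is obtained from $N(G')$ by attaching a band and thickening, so the region between their boundaries consists of one pair of pants and possibly some annuli. Adding $\partial N(G)$ to a splitting of $N(G')$ thus gives a splitting of $N(G)$. The added curves are homotopic to closed paths in $G$ which together run twice along each edge.
\end{proof}

\section{Snipping a graph down to a forest}

Snipping cycles open one at a time gives $p(G)\leq 2m|G|$ for a graph of rank $m$. We do better by making many snips at once.

\subsection{The inductive step}

\begin{lemma}\label{lem:batch}
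Let $G$ be a graph of rank $m\geq1$ with $|G|<L$, and let $k=2^d$ for an integer $d\geq0$. Then there are an integer $f\geq m/(2k)$ and a graph $G'\subset G$ of rank $m-f$ such that
\[
p(G)\leq p(G')+\Big(16d+4+\frac{8f}{k}\Big)L.
\]
\end{lemma}

\begin{proof}
\emph{Choosing the batch.}
Let $N=N(G)$. For each of the $m$ edges outside a spanning forest, draw a \emph{chord}: a short arc across the corresponding band of $N$, with both ends on $\partial N$. Let $c$ be the total length of these $m$ disjoint chords. We take $N$ so thin that
\begin{equation}\label{eq:thin}
|\partial N|+kc<2L.
\end{equation}

Travel once around each component of $\partial N$, one component after another, and divide this itinerary into $k$ consecutive portions $I_1,\dots,I_k$ of equal length. For a generic choice of starting points, no chord ends at a starting point or a division point. Give the label $i+j$ to a chord with ends in $I_i$ and $I_j$. There are fewer than $2k$ labels, so some label $s$ is carried by $f\geq m/(2k)$ chords. From now on we keep only these chords (Figure~\ref{fig:blocks}).

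Let $G'$ be obtained by snipping $G$ where they cross it, so that $G'$ has rank $m-f$. Let $H$ be the graph formed by $\partial N$ and the $f$ chords. Removing a thin neighborhood $N(H)$ from $N$ leaves a regular neighborhood of $G'$, while $N\cup N(H)$ is a regular neighborhood of $G$. By \eqref{eq:glue},
\[
p(G)\leq p(G')+p(H).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3]
\draw[thick] (0,0)--(8,0);
\foreach \x in {0,...,8} \draw (\x,-0.08)--(\x,0.08);
\foreach \j in {1,...,8} \node at (\j-0.5,-0.3) {$I_{\j}$};
\foreach \a/\b in {0.3/6.4,0.7/6.8,1.5/5.5,2.3/4.8,2.7/4.3,3.25/3.75}
  \draw[blue] (\a,0) arc[start angle=180,end angle=0,
     x radius={(\b-\a)/2},y radius={(\b-\a)/4}];
\end{tikzpicture}
\caption{The itinerary drawn as a line, with the chords of label $s=8$. Chords of one block may cross in the picture, although they are disjoint on $X$.}
\label{fig:blocks}
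\end{figure}

\emph{Bounding $p(H)$.}
Set $I_j=\emptyset$ for $j\notin\{1,\dots,k\}$. For each integer $i\leq s/2$, let the \emph{block} $B_i$ consist of $I_i\cup I_{s-i}$ and the chords joining $I_i$ to $I_{s-i}$. The blocks cover $H$, and at most $k$ of them are nonempty. By \eqref{eq:thin},
\[
|H|<2L\qquad\text{and}\qquad |B_i|<4L/k.
\]
The key point is that, for every $i$, \emph{at most four snips separate the blocks $B_j$ with $j\geq i$ from those with $j<i$.} Indeed, the former meet $\partial N$ in $I_i\cup I_{i+1}\cup\dots\cup I_{s-i}$, and a chord with one end in this set has both ends in it. This set is an uninterrupted stretch of the itinerary, so it consists of entire components of $\partial N$ and at most two arcs. It suffices to snip at the ends of these arcs.

We now reduce $H$ to a forest, paying for each snip according to Lemma~\ref{lem:snip}.
\begin{enumerate}
\item Bisect the list of nonempty blocks, then bisect each half, and so on. A run of consecutive blocks, already detached from the others, is bisected by at most four snips, each costing at most twice the length of the run. The runs treated in one round are disjoint, so a round costs at most $8|H|<16L$. After $d$ rounds, every component lies in a single block.
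\item Snip the $f$ chords. Each of these snips costs at most $8L/k$.
\item Each component now contains at most one cycle, a curve of $\partial N$. Snipping these cycles costs at most $2|H|<4L$ in total.
\end{enumerate}
Since $p$ vanishes on forests, $p(H)\leq(16d+8f/k+4)L$.
\end{proof}

\subsection{Adding up the lengths}

\begin{proposition}\label{prop:graph}
Every graph $G\subset X$ of rank $m\geq1$ satisfies
\[
p(G)\leq48\,|G|\sqrt{m\log_2(2m)}.
\]
\end{proposition}

\begin{proof}
We use induction on $m$. Put $\lambda=\log_2(2m)$ and $x=\sqrt{m/\lambda}$, so that $1\leq x\leq\sqrt m$. Apply Lemma~\ref{lem:batch} with any $L>|G|$ and with the power of two $k=2^d$ that lies in $(x/2,x]$. From $2d\leq\lambda-1$ and $m\leq2kf$ we get $16d+4\leq8\lambda=8m/x^2\leq16kf/x^2$. As $16u+8/u\leq24$ for $u\in[\frac12,1]$, it follows that
\[
16d+4+\frac{8f}{k}
\leq\Big(\frac{16k}{x}+\frac{8x}{k}\Big)\frac fx
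\leq24\sqrt\lambda\,\frac{f}{\sqrt m}
\leq48\sqrt\lambda\,\big(\sqrt m-\sqrt{m-f}\big).
\]
We also have $p(G')\leq48L\sqrt\lambda\sqrt{m-f}$, by induction if $f<m$ and because $G'$ is a forest if $f=m$. Thus $p(G)\leq48L\sqrt{\lambda m}$, and we let $L$ decrease to $|G|$.
\end{proof}

\subsection{Back to the surface}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Gamma$ from Lemma~\ref{lem:graph}. Its faces are disks and annuli, so any splitting of $N(\Gamma)$ is a splitting of $X$. Apply Proposition~\ref{prop:graph} to each component of $\Gamma$. Since $\log_2(4g)\leq3\log_2g<\frac92\log g$, we obtain
\[
p(X)\leq p(\Gamma)\leq48\cdot128\,g\sqrt{2g\log_2(4g)}<20000\,g^{3/2}\sqrt{\log g}.
\]
Choose a splitting of $X$ whose total length is below this bound. As long as one of its pieces is a disk or an annulus, erase a boundary curve of that piece. Because $X$ is not a torus, this merges the piece into a different one, which remains a sphere with at most three holes. In the end all pieces are pairs of pants, and the geodesic representatives of the remaining curves form the desired pants decomposition.
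\end{proof}

\end{document}
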